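\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ol}[1]{\overline{#1}}

\title{The Hamming covering radius of the quaternary Preparata codes\\
follows from their words of weight four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maharaj recently determined the Hamming coset weight distribution of the $\Z_4$-linear Preparata code of length $2^m$. In particular, the covering radius is $2$ for odd $m$ and $3$ for even $m$. We give a simpler proof of the whole theorem. The Teichm\"uller elements of $\GR(4,m)$ are the squares of the ring, and one expansion of a sum of four squares finds all codewords of Hamming weight at most $4$. The coset weights then follow by counting. The argument needs no addition formula for Teichm\"uller elements and no trace, and it never solves a syndrome equation. It also describes the minimum weight words for even $m$.
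\end{abstract}

\section{Introduction}

The \emph{covering radius} of a code $C\subseteq\Z_4^n$ is the least $R$ for which the Hamming balls of radius $R$ around the codewords fill $\Z_4^n$. If $V_4(n,R)$ denotes the size of such a ball, then $\mu(C)=|C|\,V_4(n,R)/4^n$ is the \emph{covering density}. A code of minimum distance $d$ is \emph{quasi-perfect} if $R=\lfloor(d-1)/2\rfloor+1$. See~\cite{chll} for background.

Hammons, Kumar, Calderbank, Sloane and Sol\'e~\cite{hkcss} introduced the quaternary Preparata codes and studied them in the Lee metric. Their work on linear dependencies among Teichm\"uller elements, and their decoding algorithm, show that the minimum Lee distance is $6$ for odd $m$ and $4$ for even $m$. Sums and differences of two Teichm\"uller elements were described by Bonnecaze and Duursma~\cite{bd}; see also~\cite[Section~5]{kp}. Maharaj~\cite{maharaj} discovered that these codes are very good coverings in the Hamming metric. His proof derives $2$-adic formulas for $t+u$, $t-u$ and $-t-u$, where $t,u$ are Teichm\"uller elements. It then solves the syndrome equations in three cases, the last by the trace criterion for quadratic equations. The minimum distance is read off at the end. We know of no other proof of the full theorem in the literature.

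\paragraph{Main result.} Throughout, $m\ge2$ and $N=2^m$, and $\cP_m$ is the code of length $N$ in Definition~\ref{def:code}. We give a new proof of the following.

\begin{theorem}[Maharaj~\cite{maharaj}]\label{thm:intro}
In the Hamming metric, $\cP_m$ has minimum distance $4$, and covering radius $2$ or $3$ according as $m$ is odd or even. When $m$ is odd, $\mu(\cP_m)=(9N^2-3N+2)/(8N^2)$, with limit $9/8$.
\end{theorem}

Theorem~\ref{thm:main} is the detailed version, and it contains every assertion of~\cite[Theorem~6]{maharaj}. We work in the opposite direction to~\cite{maharaj}, starting from the codewords.
\begin{itemize}
\item \textbf{One identity.} Writing Teichm\"uller elements as squares reduces all signed relations among four of them to the single identity~\eqref{eq:key}. The parity of $m$ matters only because it decides whether $\F_{2^m}$ contains $\F_4$ (Section~\ref{sec:prelim}).
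\item \textbf{One count.} The words of weight $4$ tell us which vectors of weight $2$ share a coset. For odd $m$, the number of cosets of weight at most $2$ comes out as $1+3N+8\binom N2+(N-1)=4N^2$, which is all of them. For even $m$ it is smaller by $\binom N2$ (Section~\ref{sec:codes}).
\end{itemize}

Some ingredients are classical. Lemma~\ref{lem:squares} is standard. Lemma~\ref{lem:relation} is a uniform version of the four-term dependencies in~\cite[Section~III]{hkcss}, where the polynomial $z^2+z+1$ already plays the deciding role. Studying a short word through its reduction modulo $2$ is a usual device; see for instance~\cite{cmkh}. Passing from packing to covering by a count is familiar from perfect and nearly perfect codes~\cite{gs}. What we add is the derivation from~\eqref{eq:key} and its use to replace the syndrome analysis. None of these earlier results is assumed below.

\section{Galois rings and sums of four squares}\label{sec:prelim}

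Fix a monic $h\in\Z_4[X]$ of degree $m$ whose reduction modulo $2$ is irreducible, and put $\GR=\GR(4,m)=\Z_4[X]/(h)$. The quotient $\F=\GR/2\GR$ is a field with $N$ elements, and $\ol r\in\F$ denotes the residue of $r\in\GR$. Because $\GR$ is a free $\Z_4$-module of rank $m$, we have $2r=0$ exactly when $\ol r=0$. The \emph{Teichm\"uller set} is $\cT=\{t\in\GR:t^N=t\}$, and we call its elements \emph{points}.

\begin{lemma}\label{lem:squares}
The points are the squares in $\GR$, and each element of $\F$ is the residue of exactly one point. Every $x\in\GR$ can be written as $t+2u$ with $t,u\in\cT$.
\end{lemma}

\begin{proof}
Since $(r+2s)^2=r^2$, the square of $r$ depends only on $\ol r$. As squaring is a bijection of $\F$, there is exactly one square with each residue. From $\ol r^{\,N}=\ol r$ we get $(r^N)^2=r^2$, so every square is a point. Conversely, a point $t$ equals $(t^{N/2})^2$. Given $x$, choose points $t,u$ with $x-t=2y$ and $\ol u=\ol y$. Then $x=t+2u$.
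\end{proof}

A \emph{block} is a set of four points whose residues sum to $0$. Any three points lie in exactly one block, so there are $N(N-1)(N-2)/24$ blocks. If $m$ is even, then $\F$ has a subfield $\F_4$, and a \emph{line} is a block whose residues form a set $\alpha+\beta\F_4$ with $\alpha,\beta\in\F$ and $\beta\ne0$. These sets are the affine lines of $\F$ over $\F_4$, so any two points lie on exactly one line. If $m$ is odd, there is no such subfield and there are no lines.

\begin{lemma}\label{lem:relation}
Let $S=\{t_0,t_1,t_2,t_3\}$ be a block, and let $c_0,\dots,c_3\in\{1,-1\}\subset\Z_4$ have sum $0$. Then $\sum c_it_i=0$ if and only if the $c_i$ are all equal and $S$ is a line.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:squares} there are $p,a,b\in\GR$ with
\[
 t_0=p^2,\qquad t_1=(p+a)^2,\qquad t_2=(p+b)^2,\qquad t_3=(p+a+b)^2 .
\]
Here the first three equations define $p,a,b$, and the fourth holds because both sides are points with residue $\ol t_0+\ol t_1+\ol t_2$. Write $c_1+c_3=2\delta$ and $c_2+c_3=2\varepsilon$ with $\delta,\varepsilon\in\{0,1\}$, and expand the squares. The terms involving $p$ are $p^2\sum c_i+2p(2\delta a+2\varepsilon b)=0$. Since $2c_3=2$, what remains is
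\begin{equation}\label{eq:key}
 \sum c_it_i=2\,(\delta a^2+ab+\varepsilon b^2).
\end{equation}
The points are distinct, so $\ol a$ and $\ol b$ are distinct and nonzero, and $z=\ol a/\ol b$ lies outside $\F_2$. The sum~\eqref{eq:key} vanishes exactly when $\delta z^2+z+\varepsilon=0$. As $z$, $z+1$ and $z^2+z$ are nonzero, this is equivalent to
\[
 \delta=\varepsilon=1\qquad\text{and}\qquad z^2+z+1=0 .
\]
The first condition says that $c_1=c_2=c_3$, and then $c_0=-3c_3=c_3$ too. The second says that $z$, or equivalently $z^2$, generates a subfield $\F_4$. The residues of $S$ form the set $\ol p^{\,2}+\ol b^{\,2}\{0,1,z^2,z^2+1\}$, so this happens exactly when $S$ is a line.
\end{proof}

\section{The codes \texorpdfstring{$\cP_m$}{Pm} and their cosets}\label{sec:codes}

\begin{definition}\label{def:code}
The code $\cP_m\subseteq\Z_4^{\cT}$ is the kernel of the \emph{syndrome map}
\[
 \sigma:\Z_4^{\cT}\to\Z_4\times\GR,\qquad
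 \sigma(c)=\Bigl(\sum_{t\in\cT}c_t,\ \sum_{t\in\cT}c_t\,t\Bigr).
\]
\end{definition}

Weights are Hamming weights. A coset has weight $w$ if its lightest vectors have weight $w$, so the covering radius is the maximum weight of a coset. Let $e_t$ be the unit vector indexed by the point $t$, and put $e_S=\sum_{t\in S}e_t$ for $S\subseteq\cT$.

\begin{theorem}\label{thm:main}
The following hold for every $m\ge2$.
\begin{enumerate}
\item[(a)] The syndrome map is surjective, so $\cP_m$ has $4^{m+1}=4N^2$ cosets and $4^{N-m-1}$ words.
\item[(b)] For odd $m$ there are $1$, $3N$ and $4N^2-3N-1$ cosets of weight $0$, $1$ and $2$, respectively, and the covering radius is $2$.
\item[(c)] For even $m$ there are $1$, $3N$, $4N^2-3N-1-\binom N2$ and $\binom N2$ cosets of weight $0$, $1$, $2$ and $3$, respectively, and the covering radius is $3$.
\item[(d)] The minimum distance is $4$. The words of weight $4$ are the $N(N-1)(N-2)/24$ vectors $2e_S$ with $S$ a block and, for even $m$ only, the vectors $\pm e_S$ with $S$ a line.
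\end{enumerate}
Thus $\cP_m$ is quasi-perfect when $m$ is odd.
\end{theorem}

\begin{proof}
\emph{Part (a).} By Lemma~\ref{lem:squares}, every element of $\Z_4\times\GR$ has the form
\[
 (s,\,t+2u)=\sigma\bigl(e_t+2e_u+(s-3)e_0\bigr)
\]
with $t,u\in\cT$. This proves (a), and it shows that no coset has weight above $3$.

\emph{Part (d).} A vector $2e_S$ is a codeword exactly when $|S|$ is even and the residues of $S$ sum to $0$. For $0<|S|\le4$ this means that $S$ is a block, because two distinct points have distinct residues. This settles the words with even entries. If a codeword $c$ of weight at most $4$ has an odd entry, then $2c$ is one of the words just found. So $c$ has entries $\pm1$ on a block and is zero elsewhere. By Lemma~\ref{lem:relation}, the codewords of this shape are the $\pm e_S$ with $S$ a line.

\emph{Parts (b) and (c).} By (d), the $1+3N$ vectors of weight at most $1$ lie in different cosets, and these cosets contain no vector of weight $2$. It remains to count the cosets met by the $9\binom N2$ vectors of weight $2$. Two of these vectors share a coset exactly when they differ by a word listed in (d). Their supports are then disjoint, and the two vectors are
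\begin{enumerate}
\item[(i)] $2e_t+2e_u$ and $2e_{t'}+2e_{u'}$, where $\{t,u,t',u'\}$ is a block; or
\item[(ii)] $e_t+e_u$ and $-e_{t'}-e_{u'}$, where $\{t,u,t',u'\}$ is a line.
\end{enumerate}
The $\binom N2$ vectors $2e_t+2e_u$ have syndromes $(0,2(t+u))$. They meet $N-1$ cosets, one for each nonzero value of $\ol t+\ol u$.

For odd $m$ there are no lines, so each of the other $8\binom N2$ vectors gives a new coset. Hence the number of cosets of weight $2$ is
\[
 8\binom N2+N-1=4N^2-3N-1 .
\]
Together with those of weight $0$ and $1$, this accounts for all $4N^2$ cosets.

For even $m$ each pair of points lies on one line, so (ii) matches the $\binom N2$ vectors $e_t+e_u$ one-to-one with the $\binom N2$ vectors $-e_{t'}-e_{u'}$. The count therefore drops by $\binom N2$. The $\binom N2$ cosets left over have weight $3$, by the bound in the proof of (a).
\end{proof}

\begin{remark}
For odd $m$ one could shorten the proof by quoting the minimum Lee distance from~\cite{hkcss}, but that would only move the computation elsewhere. Here the Lee bound is a by-product. The entries of a codeword sum to $0$, so its Lee weight is even. A nonzero word of Lee weight at most $4$ would appear in (d), where for odd $m$ every word has Lee weight $8$. So the minimum Lee distance is at least $6$.
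\end{remark}

\section{The covering density}\label{sec:density}

Let $m$ be odd. The ball of radius $2$ has $1+3N+9\binom N2$ elements, so Theorem~\ref{thm:main} yields
\[
 \mu(\cP_m)=\frac{1+3N+9\binom N2}{1+3N+8\binom N2+(N-1)}=\frac{9N^2-3N+2}{8N^2}.
\]
This completes the proof of Theorem~\ref{thm:intro}. The first fraction also explains the limit $9/8$. A pair of coordinates carries nine error patterns of weight $2$. Eight of them always give a new coset, while the pattern $(2,2)$ gives only $N-1$ cosets in total.

\section{Concluding remarks}

\begin{enumerate}
\item The description of the words of weight $4$ for even $m$ goes slightly beyond the statement in~\cite{maharaj}. There are $N(N-1)/12$ lines, so the number of these words is
\[
 \frac{N(N-1)(N-2)}{24}+\frac{N(N-1)}{6}=\frac{N(N-1)(N+2)}{24}.
\]
\item The count proves that coset leaders exist without computing them. To find the leader of a given coset one still has to solve the syndrome equations, as is done in~\cite{hkcss,maharaj}.
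\end{enumerate}

\end{document}
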